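\documentclass[11pt]{llncs}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[square]{natbib}

\DeclareMathOperator{\al}{alph}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\off}{off}
\newcommand{\CI}[1]{\textup{\textsc{Check-Id}}(\ensuremath{#1})}
\newcommand{\UN}[1]{\textup{\textsc{Unsat}}\ensuremath{_{#1}}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\stp}{\mathsf{stop}}

\title{Identity Checking in Finite Semigroups:\\ No Dichotomy and No Effective Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Identity Checking in Finite Semigroups}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The identity checking problem for a finite semigroup always lies in $\mathsf{coNP}$, and classifying finite semigroups by the complexity of this problem is a long-standing task. We prove that, unless $\mathsf{P}=\mathsf{NP}$, no algorithm recognizes the finite monoids for which the problem is in $\mathsf{P}$, and there are finite semigroups for which it is neither in $\mathsf{P}$ nor $\mathsf{coNP}$-complete. Both results come from one construction, which realizes a large family of padded versions of Boolean unsatisfiability as identity checking problems of finite aperiodic semigroups.
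\end{abstract}

\section{Background I: Identity checking and its classification problem}

This paper concerns the possible complexities of deciding whether an identity holds in a fixed finite semigroup. The proofs combine semigroups, regular languages, and a little first-order logic. We take for granted the basics of computational complexity \citep{Pa94} and of syntactic monoids \citep{Pin86}. This section introduces the problem and our results, and the next one collects two tools from complexity theory.

Let $X$ be a countably infinite set of \emph{variables}. For any set $Y$, we write $Y^+$ and $Y^*$ for the free semigroup and the free monoid over $Y$. A word $w$ has length $|w|$, its \emph{content} $\al(w)$ is the set of symbols occurring in it, and $\occ_a(w)$ is the number of occurrences of $a$ in $w$. Maps are written on the right. A semigroup $\mathcal{S}$ \emph{satisfies the identity} $w\bumpeq w'$, where $w,w'\in X^+$, if $w\varphi=w'\varphi$ for all homomorphisms $\varphi\colon X^+\to\mathcal{S}$. The \emph{identity checking problem} \CI{\mathcal{S}} asks this question for an input identity, whose size is $|ww'|$; the semigroup is not part of the input. For finite $\mathcal{S}$ the problem lies in $\mathsf{coNP}$. A finite semigroup is \emph{aperiodic} if it satisfies $x^n\bumpeq x^{n+1}$ for some $n$.

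The question of how the complexity of \CI{\mathcal{S}} depends on $\mathcal{S}$ goes back to Sapir \citep[Problem~2.4]{KS95}. For finite rings the analogous question has a complete answer: the problem is in $\mathsf{P}$ for nilpotent rings and $\mathsf{coNP}$-complete for all others \citep{BL93}. A dichotomy of this kind for semigroups has been an explicit goal; see, e.g., \citep{Ve07}. Many finite semigroups have been placed on one side or the other \citep{Ki04,Se05,SS06,AVG09,Kl09,KV19,Vo24}. The border is known to behave badly, since a semigroup with an easy problem can have a subsemigroup with a hard one \citep{Kl09}. \citet{KV19}, who gave polynomial time algorithms for the Jones monoid $\mathcal{J}_4$ and the Kauffman monoid $\mathcal{K}_4$, survey this work and regard the general classification as out of reach.

Neighboring problems give conflicting hints. Solving systems of equations over a fixed finite semigroup is a constraint satisfaction problem, so it obeys a dichotomy with a decidable criterion \citep{Bu17,Zh20}. On the other hand, under the Exponential Time Hypothesis (ETH), checking identities \textbf{with constants} is not in $\mathsf{P}$ for finite solvable groups of Fitting length at least~3, and similar results hold for certain other finite algebras \citep{IKK20,We20,IKKW}. These problems are expected to have intermediate complexity, but the known quasipolynomial upper bounds depend on unproved circuit lower bounds.

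We show that for finite semigroups both the dichotomy and the effective classification fail. Suppose that $\mathsf{P}\ne\mathsf{NP}$, since otherwise there is nothing to classify.
\begin{itemize}
\item Given the multiplication table of a finite aperiodic monoid $\mathcal{M}$, it is undecidable whether \CI{\mathcal{M}} is in $\mathsf{P}$, and it is undecidable whether it is $\mathsf{coNP}$-complete (Theorem~\ref{thm:undecidable}).
\item There are finite aperiodic semigroups whose identity checking problems are neither in $\mathsf{P}$ nor $\mathsf{coNP}$-complete. Their polynomial time degrees contain a dense chain (Theorem~\ref{thm:ladner}).
\end{itemize}
Under ETH we also obtain, for every rational $\gamma>1$, a finite semigroup for which the time needed to check identities of size $N$ is $2^{\Theta(\log^\gamma N)}$ (Theorem~\ref{thm:eth}).

These results all follow from Theorem~\ref{thm:main}, which makes identity checking equivalent to unsatisfiability of Boolean formulas carrying a prescribed amount of padding. Proofs that a class of problems has no dichotomy often force an instance to contain a computation, as in \citep{FV98}. The obstacle here is that an identity remains valid when variables are identified. We therefore cannot require the variables that name different tape cells to be distinct. Instead, we force the identity to contain an exhaustive search through lists of cells. Some lists in this search have no repetitions, and on these lists a computation can be verified exactly. A pebble game keeps the search short.

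\section{Background II: Padded formulas and pebbles}

For $k\ge1$, let $\lambda(k):=\lceil\log_2(k+1)\rceil$ be the number of binary digits of $k$. We call a function $f\colon\{0,1,2,\dots\}\to\{1,2,\dots\}\cup\{\infty\}$ \emph{admissible} if it is nondecreasing and some Turing machine computes $f(m)$, in binary or as the symbol $\infty$, within space $O(m)$. Put
\[
p_f(k):=\begin{cases}\displaystyle\sum_{j=0}^{f(\lambda(k))}\binom kj&\text{if } f(\lambda(k))<\infty,\\[2mm] \infty&\text{otherwise.}\end{cases}
\]
Note that $p_f(k)>k$ and that $p_f(k)$ can be computed in time polynomial in $k$.

An instance of the problem \UN{f} consists of a number $k\ge1$ in unary, a 3-CNF formula in the variables $y_1,\dots,y_k$, and a padding string of length at least $p_f(k)$. The answer is `YES' if the formula is unsatisfiable. Inputs that are not of this form are rejected. If $f$ is bounded, \UN{f} is $\mathsf{coNP}$-complete. If $p_f(k)\ge2^k$ for all $k$, exhaustive search solves \UN{f} in polynomial time.

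Our second tool is the reversible pebble game of \citet{Be89}. It is played on the sites $0,1,2,\dots$. Site 0 always holds a pebble, which is not counted, and the other sites are initially empty. A \emph{move} puts a pebble on an empty site $i\ge1$ or removes the pebble from $i$, and it is allowed only when $i-1$ holds a pebble. The following fact is known \citep{Be89,LTV98}; we include the short proof.

\begin{lemma}
\label{lem:pebble}
Every play that puts a pebble on the site $k\ge1$ uses at least $\lambda(k)$ pebbles simultaneously. There is a play of at most $3^{\lambda(k)}$ moves, constructible in time polynomial in $k$, that ends with a pebble on $k$, uses no site beyond $k$, and never has more than $\lambda(k)$ pebbles.
\end{lemma}

\begin{proof}
We show by induction that $q$ pebbles do not suffice to go beyond $2^q-1$. The case $q=0$ is trivial. Let $q\ge1$ and $h:=2^{q-1}$. Suppose that at some moment the sites $1,\dots,h$ are empty and there is a pebble beyond $h$. Go back to the last moment at which the region beyond $h$ became nonempty; then $h$ held a pebble. The moves made on $1,\dots,h$ between these two moments, read backwards, form a play that reaches $h$ with at most $q-1$ pebbles, a contradiction. Hence there are never more than $q-1$ pebbles beyond $h$. The moves made there, shifted by $h$, form a play, so they do not go beyond $h+(h-1)=2^q-1$.

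Conversely, suppose that $i$ holds a pebble and the sites strictly between $i$ and $i+2^e$ are empty. We can toggle $i+2^e$, leaving all other sites as they were, with $3^e$ moves and at most $e+1$ pebbles on $i+1,\dots,i+2^e$. For $e=0$ this is one move. For $e>0$, recursively toggle $i+2^{e-1}$, then $i+2^e$, and then $i+2^{e-1}$ again. Now write $k=2^{e_1}+2^{e_2}+\cdots$ with $e_1>e_2>\cdots$ and make the corresponding jumps in turn. During the $s$-th jump there are at most $s+e_s\le e_1+1=\lambda(k)$ pebbles.\qed
\end{proof}

\section{Triangular Boolean matrices and their identities}

A \emph{monomial of degree $\ell$} over a finite alphabet $\Gamma$ is a language
\[
A_0^*a_1A_1^*\cdots a_\ell A_\ell^*,\qquad a_i\in\Gamma,\quad A_i\subseteq\Gamma.
\]
We also describe languages by first-order formulas that quantify over the positions of a word and refer to their order and their letters. A formula is \emph{universal} (\emph{existential}) if it is a quantifier-free formula preceded by zero or more universal (existential) quantifiers. A \emph{$\Sigma_2$-language} is one defined by a sentence built from universal formulas by means of $\wedge$, $\vee$, and $\exists$. We use the classical theorem that \emph{the $\Sigma_2$-languages are exactly the finite unions of monomials}; see \citep{PW97,DGK08}. Such a union can be found from the sentence by exhaustive search, because equality of regular languages is decidable.

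Let $\mathcal{T}_n$ be the monoid of all upper triangular $n\times n$-matrices over the Boolean semiring. Its connection with monomials is due to \citet{PS81}, and \citet{Vo24} described its identities and showed that they can be checked in polynomial time. We prove the facts that we need.

\begin{proposition}
\label{prop:triangular}
The monoid $\mathcal{T}_n$ satisfies $x^n\bumpeq x^{n+1}$, and \CI{\mathcal{T}_n} lies in $\mathsf{P}$. If $w\bumpeq w'$ holds in $\mathcal{T}_n$, then $\al(w)=\al(w')$ and
\[
u_1(w\varphi)u_2\in G\iff u_1(w'\varphi)u_2\in G
\]
for every Boolean combination $G\subseteq\Gamma^*$ of monomials of degree less than $n$, every substitution $\varphi\colon X\to\Gamma^*$, and all $u_1,u_2\in\Gamma^*$.
\end{proposition}

\begin{proof}
Number the rows and columns from 0 to $n-1$. Given a homomorphism $\Gamma^*\to\mathcal{T}_n$, expand the $(i,j)$-entry of the image of a word as a sum over nondecreasing paths from $i$ to $j$. This shows that the words for which the entry is 1 form a finite union of monomials of degree less than $n$. Conversely, take a monomial $A_0^*a_1\cdots a_\ell A_\ell^*$ with $\ell<n$. Send $b\in\Gamma$ to the matrix that has 1 at $(i,i)$ if $b\in A_i$, has 1 at $(i-1,i)$ if $b=a_i$, and has 0 elsewhere. The monomial consists of the words whose images have 1 at $(0,\ell)$. This proves the claim about $G$.

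It also shows that $w\bumpeq w'$ holds in $\mathcal{T}_n$ if and only if $w$ and $w'$ belong to the same monomials of degree less than $n$ over $\al(ww')$. Degree 0 gives $\al(w)=\al(w')$. A monomial of degree less than $n$ that contains $x^n$ or $x^{n+1}$ has $x\in A_i$ for some $i$, so it contains both. Finally, it suffices to test the monomials $\al(w_0)^*x_1\al(w_1)^*\cdots x_\ell\al(w_\ell)^*$, where $\ell<n$ and $w_0x_1w_1\cdots x_\ell w_\ell$ is a factorization of $w$ or of $w'$. There are polynomially many of these.\qed
\end{proof}

\section{Protocols and their lengths}
\label{sec:protocols}

This section is the combinatorial core of the paper. Let $\Lambda$ be a finite set of \emph{labels} and let $k\ge0$. A \emph{$k$-protocol} is a nonempty word over $\Lambda$ in which each position $i$ also carries a \emph{value} $v(i)\in\{0,\dots,k\}$. A \emph{rule} is a formula built by means of $\wedge$, $\vee$, and $\forall$ from existential formulas about the word of labels and from the atoms
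\begin{equation}
\label{eq:atoms}
v(i)\le v(i'),\qquad v(i)\le v(i')+1,\qquad v(i)=0,\qquad v(i)=k.
\end{equation}
Here $k$ is a symbol for the top value, so one rule applies to $k$-protocols for all $k$. The atoms \eqref{eq:atoms} may \textbf{not} be negated; this reflects the obstacle mentioned in the introduction. If $\theta$ is a universal formula about the word of labels and $\Psi$ is a rule, then $\theta\to\Psi$ is equivalent to a rule.

\begin{proposition}
\label{prop:protocol}
For every admissible function $f$, there are a finite set $\Lambda$ and a rule $\Phi$ without free variables such that, for every $k\ge1$,
\begin{itemize}
\item[\emph{(a)}] each $k$-protocol satisfying $\Phi$ has length at least $p_f(k)$; in particular, there is none if $p_f(k)=\infty$;
\item[\emph{(b)}] if $p_f(k)<\infty$, a $k$-protocol satisfying $\Phi$ can be constructed in time polynomial in $p_f(k)$.
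\end{itemize}
\end{proposition}

We first describe $\Phi$, which is the conjunction of the conditions below, and then prove the proposition.

\paragraph{Rows and episodes.}
A protocol is divided into nonempty intervals called \emph{rows}, each of which is a \emph{pebble row} or a \emph{stack row}. The label of a position records the type of its row and whether the position is first or last in the row. The rows are grouped into \emph{episodes}, each consisting of a pebble row followed by one or more stack rows. These requirements concern only adjacent labels and the two extreme labels, so they are rules.

The statements `$i'=i+1$', `the interval from $i$ to $i'$ is a row', and `there is no pebble position between $i$ and $i'$' are universal. Hence a rule can refer to the neighbors of a position. By quantifying universally over endpoints, it can also refer to adjacent rows, to successive pebble rows, and to the pebble row of the episode containing a given row.

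\paragraph{Pebble rows.}
The label of a position in a pebble row also says whether the position is \emph{marked}. For a pebble row $\pi$, let $R(\pi)$ be the set of its values and $R^-(\pi)$ the set of the values at its unmarked positions. We require the following.
\begin{itemize}
\item[(P1)] The values in each pebble row are nondecreasing. The first position is unmarked and has value 0. At most one position is marked, and a marked position $i$ satisfies $v(i)\le v(i-1)+1$.
\item[(P2)] The first pebble row $\pi$ has $R^-(\pi)=\{0\}$, and the last pebble row ends with the value $k$.
\item[(P3)] For successive pebble rows $\pi,\pi'$, one of the sets $R(\pi),R^-(\pi)$ equals one of the sets $R(\pi'),R^-(\pi')$.
\end{itemize}
Clearly, (P1) and (P2) are rules. In the presence of (P1), so is (P3). Indeed, a value $x$ occurs in a nondecreasing list that starts with 0 if and only if $x$ is at most the last member of the list and, for any two successive members $y,y'$, either $x\le y$ or $y'\le x$.

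\paragraph{Stack rows.}
The label of a position $i$ in a stack row also records a \emph{phase}, which is 1 or 2, and a \emph{symbol} from a finite set $Q$ chosen below. The \emph{entry} $e(i)$ is the pair formed by the phase and the value of $i$. Entries are ordered lexicographically. Since phases are part of the labels, $e(i)\le e(i')$ and $e(i)=e(i')$ are rules.

To an episode with pebble row $\pi$ we attach the set of entries
\[
\Omega:=\bigl(\{1\}\times R(\pi)\bigr)\cup\bigl(\{2\}\times\{0,\dots,k\}\bigr).
\]
The change from $e(i)$ to $e(i')$ is \emph{small} if no $\omega\in\Omega$ satisfies $e(i)<\omega<e(i')$. This is a rule. For the phases $1,1$, it says that $v(l)\le v(i)$ or $v(i')\le v(l)$ for each position $l$ of $\pi$. For the phases $1,2$, it says that $v(i')=0$ and $v(l)\le v(i)$ for each such $l$. For the phases $2,2$, it says that $v(i')\le v(i)+1$, and for the phases $2,1$, it always holds.

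We need a substitute for equality of two lists of entries. Let $I,I'$ be initial segments of stack rows. For $i\in I$ and $i'\in I'$, let $\off(i,i')$ be the rule
\[
\bigl(\text{$i$ is not first in $I$ and } e(i')\le e(i-1)\bigr)\ \vee\ \bigl(\text{$i'$ is not first in $I'$ and } e(i)\le e(i'-1)\bigr).
\]
Write $I\sim I'$ if both segments are empty, or if both are nonempty, their first entries are equal, and all $i\in I$, $i'\in I'$ satisfy at least one of the following conditions:
\begin{itemize}
\item $\off(i,i')$;
\item both $i$ and $i'$ are last in their segments;
\item neither $i$ nor $i'$ is last in its segment, and $e(i+1)=e(i'+1)$.
\end{itemize}
This is again a rule.

\begin{lemma}
\label{lem:copy}
\emph{(a)} If $I$ and $I'$ carry the same nondecreasing list of entries, then $\off(i,i')$ holds whenever $i$ and $i'$ occupy different places in this list, and $I\sim I'$.

\emph{(b)} Let $s\ge0$ and $I\sim I'$, and suppose that $I$ begins with $s$ strictly increasing entries. Then $I'$ begins with the same $s$ entries. Moreover, either both segments have length $s$, or both are longer and their $(s+1)$-st entries are equal.
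\end{lemma}

\begin{proof}
(a) If $i$ occupies a later place than $i'$, then $e(i')\le e(i-1)$, and symmetrically. Positions in the same place satisfy the second or the third condition above.

(b) For $s=0$ this is part of the definition. If $s>0$, the claim for $s-1$ shows that the first $s$ entries agree. Let $i,i'$ be the $s$-th positions. As these $s$ entries increase strictly, $\off(i,i')$ fails, and so the second or the third condition holds.\qed
\end{proof}

Next we choose a finite set $Q\supseteq\{1,2,\go,\stp\}$ and a one-dimensional cellular automaton on nonempty words over $Q$. In one step it replaces each symbol by a function $\delta$ of that symbol and its two neighbors, a missing neighbor being read as an end marker. Started on $1^m2^j$, the automaton must behave as follows.
\begin{itemize}
\item If $f(m)=\infty$, the last symbol never becomes $\go$ or $\stp$.
\item Otherwise it does so within $2^{O(m)}(j+2)^{O(1)}$ steps. The first such symbol, the \emph{verdict}, is $\go$ if $j<f(m)$ and $\stp$ if $j\ge f(m)$.
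\end{itemize}
To obtain the automaton, simulate a Turing machine that computes $f(m)$ in space $O(m)$ and compares it with $j$, storing a constant number of tape cells in each symbol.

For a row $\rho$, let $\rho^-$ be $\rho$ without its last position. Our remaining conditions describe a depth-first search. In (S1)--(S3), $\rho$ is any stack row immediately followed by a stack row $\tau$, and $q$ is the last symbol of $\rho$.
\begin{itemize}
\item[(S0)] In each episode, the first stack row has the single entry $(1,0)$ and the last stack row has the single entry $(2,k)$. Both have the symbol $\stp$.
\item[(S1)] If $q\notin\{\go,\stp\}$, then $\rho\sim\tau$. Moreover, for all $i\in\rho$ and $i'\in\tau$, either $\off(i,i')$ holds or the symbol of $i'$ is obtained by applying $\delta$ at the position $i$ of $\rho$. (This is a \emph{computation step}.)
\item[(S2)] If $q=\go$, then $\rho\sim\tau^-$, the last entries of $\rho$ and $\tau$ are equal, and the last symbol of $\tau$ is $\stp$. (This is a \emph{push}.)
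\item[(S3)] If $q=\stp$, then one of the following holds:
\begin{itemize}
\item[--] $\rho^-\sim\tau^-$, the change from the last entry of $\rho$ to that of $\tau$ is small, and each symbol of $\tau$ equals the phase of its position (an \emph{advance});
\item[--] $\rho^-\sim\tau$, the last entry of $\rho$ is $(2,k)$, and the last symbol of $\tau$ is $\stp$ (a \emph{pop}).
\end{itemize}
\end{itemize}
This completes the definition of $\Phi$.

Say that an episode \emph{visits} a list $\sigma$ if one of its stack rows has $\sigma$ as its list of entries and has every symbol equal to the corresponding phase.

\begin{lemma}
\label{lem:visit}
Each episode of a protocol satisfying $\Phi$ has the following properties.
\begin{itemize}
\item[\emph{(a)}] It visits the one-element list $\omega$ for every $\omega\in\Omega$ with $\omega>(1,0)$.
\item[\emph{(b)}] Suppose that it visits a strictly increasing list $\sigma$ with $m$ entries of phase~$1$ and $j$ entries of phase $2$. Then $f(m)<\infty$. If $j<f(m)$, it also visits $\sigma\omega$ for every $\omega\in\Omega$ greater than the last entry of $\sigma$.
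\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma$ be a strictly increasing list of length $s\ge0$. Consider a stack row $\rho$ that begins with $\sigma x$ for some entry $x$ and is followed by a stack row $\tau$. We apply Lemma~\ref{lem:copy}(b). After a computation step or a push, $\tau$ also begins with $\sigma x$. The same holds after an advance or a pop if $\rho$ has length at least $s+2$, because then $\rho^-$ begins with $\sigma x$. Only two possibilities remain, and in both $\rho$ has length $s+1$:
\begin{itemize}
\item there is an advance, and it visits a list $\sigma y$ such that the change from $x$ to $y$ is small;
\item there is a pop, $s\ge1$, and $x=(2,k)$.
\end{itemize}

(a) Take $s=0$. By (S0), the first entry of the stack rows starts at $(1,0)<\omega$ and ends at $(2,k)\ge\omega$. Consider its first change from some $x<\omega$ to some $y\ge\omega$. This is an advance, and $y=\omega$ because the change is small.

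(b) Start at a row that visits $\sigma$; its symbols form the word $1^m2^j$. By Lemma~\ref{lem:copy}(b), computation steps preserve the list $\sigma$ exactly. Since $\sigma$ increases strictly, $\off$ fails for positions in the same place, and so these steps follow the cellular automaton. The episode ends with the symbol $\stp$, whence a verdict is reached and $f(m)<\infty$.

If $j<f(m)$, the verdict is $\go$. The next row then has the entries $\sigma x$, where $x<\omega$ is the last entry of $\sigma$. By the first paragraph, the following rows properly extend $\sigma$ until a pop occurs from $\sigma\,(2,k)$. This pop does occur, since the last row has length 1. Thus the $(s+1)$-st entry passes from $x$ to $(2,k)$ through advances, and as in (a), one of them visits $\sigma\omega$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:protocol}]
(a) By (P1), the sets $R(\pi)$ and $R^-(\pi)$ either coincide or differ by a move of the pebble game. By (P2) and (P3), these sets yield a play that puts a pebble on $k$. Lemma~\ref{lem:pebble} gives an episode in which $R(\pi)$ has at least $m:=\lambda(k)$ nonzero elements. Choose $m$ of them and let $\sigma$ be the increasing list of the corresponding entries of phase 1.

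Since $f\ge1$, Lemma~\ref{lem:visit} shows that the episode visits all nonempty prefixes of $\sigma$. The same lemma then gives $f(m)<\infty$ and shows that the episode visits $\sigma\sigma'$ for every strictly increasing list $\sigma'$ of at most $f(m)$ entries of phase 2. Hence it has at least $p_f(k)$ rows.

(b) Take the play from Lemma~\ref{lem:pebble} and form one episode for each move. Its pebble row lists in increasing order the larger of the two configurations connected by the move, with the toggled site marked. Then (P1)--(P3) hold.

The stack rows are produced from the initial row prescribed by (S0) by the following recursive procedure. As long as the last entry differs from $(2,k)$, advance it to its successor in $\Omega$ and run the automaton until a verdict appears; if the verdict is $\go$, push, call the procedure, and pop. Symbols that the rules leave unspecified are set to $\stp$. All lists of entries that arise are nondecreasing, so Lemma~\ref{lem:copy}(a) shows that (S0)--(S3) hold.

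Each visited list increases strictly and is visited once in the episode. It has $m\le\lambda(k)$ entries of phase 1 and at most $f(m)\le f(\lambda(k))<\infty$ entries of phase 2. The number of such lists in an episode is at most
\[
2^{\lambda(k)}\sum_{j=0}^{f(\lambda(k))}\binom{k+1}{j}\le2^{\lambda(k)+1}p_f(k).
\]
Each of them takes time polynomial in $k$, and there are at most $3^{\lambda(k)}$ episodes. Since $k<p_f(k)$, the claim follows.\qed
\end{proof}

\section{Construction and identities of $\mathcal{S}_f$ and $\mathcal{M}_f$}
\label{sec:construction}

Fix an admissible function $f$, and let $\Lambda$ and $\Phi$ be as in Proposition~\ref{prop:protocol}. We first encode a protocol together with a formula as a word. Take new letters $\#$ and $c_s^\varepsilon$, where $s\in\{1,2,3\}$ and $\varepsilon\in\{0,1\}$, and put
\[
\Theta_s:=\{c_s^0,c_s^1\},\qquad\Delta:=\{\#\}\cup\Lambda\cup\Theta_1\cup\Theta_2\cup\Theta_3.
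\]
A \emph{text} over a set $Y$ disjoint from $\Delta$ is a word over $\Delta\cup Y$. Its \emph{skeleton} is obtained by deleting the elements of $Y$. The \emph{field} of a position of the skeleton is the longest word over $Y$ that immediately precedes this position in the text. Let $V_1,\dots,V_h$ be the fields of the successive occurrences of $\#$, and put $W_l:=\al(V_1\cdots V_l)$ for $0\le l\le h$. Let
\[
\varnothing=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_k
\]
be the distinct sets among the $W_l$. We call $k$ the \emph{rank} of the text. The text is \emph{correct} if the following conditions hold.
\begin{itemize}
\item[(T1)] The skeleton belongs to $\#^+\Lambda^+(\Theta_1\Theta_2\Theta_3)^*$.
\item[(T2)] The content of every field is contained in $W_h$. For each position $i$ with a label from $\Lambda$, the content $Z_i$ of its field equals $Y_{v(i)}$ for some $v(i)$.
\item[(T3)] The $\Lambda$-positions, with the values $v(i)$, form a $k$-protocol satisfying $\Phi$.
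\end{itemize}
Correctness can clearly be tested in polynomial time. Substitutions act on texts by fixing the letters of $\Delta$.

\begin{lemma}
\label{lem:texts}
There is a finite alphabet $D\supseteq\{0,1\}$ such that:
\begin{itemize}
\item[\emph{(a)}] every substitution $X\to D^*$ sends correct texts over $X$ to correct texts;
\item[\emph{(b)}] every incorrect text over $X$ is sent to an incorrect text by some map $X\to D$;
\item[\emph{(c)}] the incorrect texts over $D$ form a $\Sigma_2$-language.
\end{itemize}
\end{lemma}

\begin{proof}
A set $Z\subseteq W_h$ is one of the $W_l$ if and only if $Z\subseteq W_{l-1}$ or $W_l\subseteq Z$ for each $l=1,\dots,h$. Given (T1) and (T2), the atoms \eqref{eq:atoms} are equivalent, respectively, to
\[
Z_i\subseteq Z_{i'},\qquad\forall l\,(W_l\subseteq Z_{i'}\vee Z_i\subseteq W_l),\qquad Z_i\subseteq\varnothing,\qquad W_h\subseteq Z_i.
\]
Condition (T1) says that the skeleton is nonempty and restricts its extreme letters and its pairs of adjacent letters. Thus correctness is expressed by a sentence built by means of $\wedge$, $\vee$, and $\forall$ from existential formulas about the skeleton and from inclusions. Each side of an inclusion is $\varnothing$, the content of the field of a position, or the set of elements of $Y$ occurring before a position. Choose $D\supseteq\{0,1\}$ with more elements than there are occurrences of inclusions in this sentence.

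Substitutions preserve the skeleton and all true inclusions, which gives (a).

The negated sentence is built by means of $\wedge$, $\vee$, and $\exists$ from universal formulas about the skeleton and from non-inclusions. Its truth is witnessed by at most one instance of each non-inclusion. For each instance $A\not\subseteq A'$ that is used, choose a variable in $A\setminus A'$. Send the chosen variables injectively into $D$ and all other variables to one further letter. The non-inclusions persist, which gives (b).

Over $D$, a non-inclusion says that one of finitely many letters occurs in one interval and does not occur in another. The endpoints of these intervals can be quantified existentially and verified by universal formulas. This gives (c).\qed
\end{proof}

A \emph{clause} of a text is a factor of its skeleton that belongs to $\Theta_1\Theta_2\Theta_3$. A text over $D$ is \emph{satisfied} if the fields of all letters $\#$ and $c_s^\varepsilon$ have length at most 1 and each clause has a letter $c_s^\varepsilon$ whose field contains $\varepsilon$. The texts that are not satisfied form a $\Sigma_2$-language: one guesses either a field that is too long or a violated clause.

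Take new letters $a$, $!$, $\langle$, $\diamond$, and $\rangle$. List the elements of $\Delta\cup\{\langle,\diamond,\rangle\}$ as $b_1,\dots,b_r$, and put $\Gamma:=\{b_1,\dots,b_r\}\cup D\cup\{a,!\}$. Consider the words
\begin{equation}
\label{eq:frame}
ab_1ab_2\cdots ab_ra\,\langle\,U\diamond T\,\rangle\,a^e,\qquad U\in D^*,\quad T\in(\Delta\cup D\cup\{!\})^*,\quad e\ge1.
\end{equation}
We call $U$ the \emph{declaration}, $T$ the \emph{body}, and the remaining positions the \emph{frame}. Let $G$ be the set of the words \eqref{eq:frame} whose body contains $!$, or is an incorrect text, or is a satisfied text.

The words \eqref{eq:frame} form a monomial. The body lies between the last $\diamond$ and the last~$\rangle$, and these two positions are identified by universal formulas. Hence $G$ is a Boolean combination of $\Sigma_2$-languages. Choose $n\ge2$ such that $G$ is a Boolean combination of monomials of degree less than $n$, and put
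\[
t:=r+1+n,\qquad L:=\{u\in G\mid\occ_a(u)=t\}.
\]
Thus $L$ consists of the words of $G$ with $e=n$. Let $M(L)$ be the syntactic monoid of $L$, and let $S(L)$ be the image of $\Gamma^+$ in it. We define
\[
\mathcal{M}_f:=\mathcal{T}_n\times M(L),\qquad\mathcal{S}_f:=\mathcal{T}_n\times S(L)\subseteq\mathcal{M}_f.
\]
Both are finite, and both can be computed from a Turing machine for $f$ together with its linear space bound. They are aperiodic because they satisfy $x^{t+1}\bumpeq x^{t+2}$. Indeed, this identity holds in $\mathcal{T}_n$, so replacing a factor $u^{t+1}$ by $u^{t+2}$ does not affect membership in $G$. It does not affect the property of having exactly $t$ occurrences of $a$ either.

We can now prove our main result.

\begin{theorem}
\label{thm:main}
For every admissible function $f$, the finite aperiodic semigroup $\mathcal{S}_f$ and the finite aperiodic monoid $\mathcal{M}_f$ have the following properties.
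\begin{itemize}
\item[\emph{(a)}] There are polynomial time many-one reductions from \UN{f} to both \CI{\mathcal{S}_f} and \CI{\mathcal{M}_f}.
\item[\emph{(b)}] There is a polynomial time Turing reduction from \CI{\mathcal{S}_f} to \UN{f}.
\item[\emph{(c)}] For some constant $C$, identities of size $N$ can be checked in $\mathcal{M}_f$ in time $N^{O(\kappa)}$, where $\kappa:=\max\bigl(\{1\}\cup\{k\mid p_f(k)\le CN\}\bigr)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take an instance of \UN{f} in the variables $y_1,\dots,y_k$. By Proposition~\ref{prop:protocol}(b), we can construct in polynomial time a $k$-protocol satisfying $\Phi$; let $\mu_i$ and $v(i)$ be its labels and values. Form the text
\[
T:=y_1\#\,y_2\#\cdots y_k\#\ \prod_i\bigl(y_1\cdots y_{v(i)}\,\mu_i\bigr)\ T'.
\]
Here $T'$ lists the clauses of the formula, the $s$-th literal of a clause being written as $yc_s^1$ if it is $y$ and as $yc_s^0$ if it is $\neg y$. The text $T$ is correct. In the word
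\[
ab_1\cdots ab_ra\,\langle\,y_1\cdots y_k\diamond T\,\rangle\,a^n,
\]
replace $a,b_1,\dots,b_r$ throughout by new variables $x,x_1,\dots,x_r$, and call the result $w$. We claim that the identity $w\bumpeq wx$ holds in $\mathcal{S}_f$, and likewise in $\mathcal{M}_f$, exactly when the formula is unsatisfiable.

A satisfying assignment $\{y_1,\dots,y_k\}\to\{0,1\}$, extended by $x\mapsto a$ and $x_i\mapsto b_i$, sends $w$ into $L$ and $wx$ outside $L$. So the identity fails in $\mathcal{S}_f$ and hence in $\mathcal{M}_f$.

Conversely, suppose that it fails in $\mathcal{M}_f$. It holds in $\mathcal{T}_n$ because $w$ ends with $x^n$. So there are $\varphi\colon X\to\Gamma^*$ and $u_1,u_2\in\Gamma^*$ such that exactly one of the words $u_1(w\varphi)u_2$ and $u_1(w\varphi)(x\varphi)u_2$ lies in $L$. By Proposition~\ref{prop:triangular}, both lie in $G$. Their numbers of occurrences of $a$ must then differ, so $x\varphi$ contains $a$.

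As $\occ_x(w)=t$, it follows that the first word is the one in $L$, that $\occ_a(x\varphi)=1$, and that all occurrences of $a$ in this word come from $x$. The last two of them are adjacent, which forces $x\varphi=a$. Comparing the factors between the occurrences of $a$ with those in \eqref{eq:frame}, we see that $u_1,u_2$ are empty and $x_i\varphi=b_i$ for all $i$. The letter $\diamond$ occurs only once after the $(r+1)$-st $a$. Hence the declaration is $(y_1\cdots y_k)\varphi$ and the body is $T\varphi$. In particular, each $y_l\varphi$ lies in $D^*$. Thus $T\varphi$ does not contain $!$, and it is correct by Lemma~\ref{lem:texts}(a), so it must be satisfied. Then $|y_l\varphi|\le1$ for all $l$, and making $y_l$ true exactly when $y_l\varphi=1$ satisfies the formula.

\medskip

(b), (c) Let $w\bumpeq w'$ be an identity of size $N$. We first check it in $\mathcal{T}_n$, and from now on we assume that it holds there. Take new variables $z,z'$ and put $u:=zwz'$ and $u':=zw'z'$. Call $\varphi\colon\al(u)\to\Gamma^*$ a \emph{witness} if
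\[
u\varphi\in G\qquad\text{and}\qquad\occ_a(u\varphi)=t\ne\occ_a(u'\varphi).
\]
When we deal with $\mathcal{S}_f$, we require in addition that no variable other than $z,z'$ has an empty image; this convention applies to all substitutions below. By Proposition~\ref{prop:triangular}, the identity fails if and only if there is a witness, either for it or for $w'\bumpeq w$. So it suffices to decide whether a witness exists.

\smallskip

\noindent\textbf{\emph{Step 1}}: guessing the frame.

A \emph{sketch} is a substitution $\psi$ of words over $\Gamma$ for some of the variables of $u$ such that:
\begin{itemize}
\item $u\psi=ab_1\cdots ab_ra\,\langle\,U\diamond T\,\rangle\,a^n$ with $U\in(D\cup X)^*$ and $T\in(\Delta\cup D\cup\{!\}\cup X)^*$;
\item $\occ_a(u'\psi)\ne t$;
\item each variable that $\psi$ sends to a nonempty word has an occurrence in $u$ whose image meets the frame of $u\psi$.
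\end{itemize}
We claim that one can compute in polynomial time a list of sketches, with images of bounded length, such that if there is a witness, then some witness extends a member of the list.

The intersection of the syntactic congruences of $G$, of the set of words with exactly $t$ occurrences of $a$, and of $\Gamma^+$ has finite index. Replacing each image under a witness by a shortest congruent word, we get a witness $\varphi$ whose images have length bounded by a constant. The frame of $u\varphi$ has $t+r+3$ positions, so at most this many variables contribute to it. These include every variable whose image contains $a$. There are polynomially many choices for these variables, for their images, and for the positions of the frame in the word obtained by substituting these images into $u$. Any other variable that occurs outside the declaration and the body must have an empty image. We go through all choices, erase such variables, and keep the results that are sketches. This proves the claim.

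\smallskip

\noindent\textbf{\emph{Step 2}}: reducing to a correct text.

Fix a sketch $\psi$ from the list, with $U$ and $T$ as above. Note that $|T|=O(N)$. An extension $\varphi$ of $\psi$ sends $u$ to a word \eqref{eq:frame} with $e=n$ if and only if it sends the variables of $U$ to words over $D$ and the other variables of $T$ to words over $\Delta\cup D\cup\{!\}$. Since $\al(u)=\al(u')$, any such extension has $\occ_a(u'\varphi)\ne t$. It is therefore a witness exactly when $T\varphi$ contains $!$, or is incorrect, or is satisfied.

If $T$ contains $!$, a witness exists. The same is true if $T$ contains a variable that does not occur in $U$, since we can send this variable to $!$.

Suppose that $T$ contains a letter $d\in D$. It comes from the image of some variable $y$. At some occurrence of $y$, this image meets the frame, and because of $d$ it does not lie entirely in the frame. So $y\psi$ has a two-letter factor of one of the forms
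\[
\langle\,b,\qquad b\,{\diamond},\qquad{\diamond}\,b,\qquad b\,\rangle\qquad\text{with } b\ne a.
\]
Such a factor occurs only once in $u\psi$, whence $y$ occurs only once in $u$. Replacing our occurrence of $d$ in $y\psi$ by $!$ gives a sketch whose body contains $!$. Again a witness exists.

We are left with the case in which $T$ is a text over $X$ whose variables all occur in $U$. If $T$ is incorrect, Lemma~\ref{lem:texts}(b) provides a witness. If $T$ is correct, Lemma~\ref{lem:texts}(a) shows that $\psi$ extends to a witness if and only if some substitution of words over $D$ makes $T$ satisfied.

\smallskip

\noindent\textbf{\emph{Step 3}}: satisfying a correct text.

Let $k$ be the rank of $T$. If $k=0$, all fields are empty and the question is trivial. Otherwise Proposition~\ref{prop:protocol}(a) gives
\begin{equation}
\label{eq:bound}
p_f(k)\le|T|\le CN
\end{equation}
for a constant $C$.

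In the case of $\mathcal{S}_f$, the variables of $T$ have nonempty images; note that $z,z'$ are already substituted by $\psi$. If the field of some letter $\#$ or $c_s^\varepsilon$ has length greater than 1, then $T$ cannot be made satisfied. Otherwise $W_h$ consists of exactly $k$ variables, and by (T2) no other variable occurs in a field. Read each clause as a disjunction of literals, omitting the letters with empty fields. Then $T$ can be made satisfied if and only if the resulting formula is satisfiable. An empty clause settles this at once, and a clause with one or two literals can be filled up by repetition. By \eqref{eq:bound}, we can pad the formula to an instance of \UN{f} in polynomial time. This proves (b).

In the case of $\mathcal{M}_f$, consider the $k$ fields $V_l$ with $W_l\ne W_{l-1}$. By (T2), they contain every variable that occurs in any field. If $T\varphi$ is satisfied, each of them has at most one variable with a nonempty image, and that image is a letter. So it suffices to try at most $(|D|\,|T|+1)^k$ substitutions. Together with \eqref{eq:bound}, this proves (c).\qed
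\end{proof}

\section{Consequences for the classification problem}

We obtain the announced results by choosing $f$ in Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:undecidable}
Given a Turing machine $H$, one can construct a finite aperiodic monoid $\mathcal{M}$ and a finite aperiodic semigroup $\mathcal{S}$ such that:
\begin{itemize}
\item if $H$ halts on the empty input, then \CI{\mathcal{M}} lies in $\mathsf{P}$ and \CI{\mathcal{S}} is $\mathsf{coNP}$-complete;
\item otherwise, \CI{\mathcal{M}} is $\mathsf{coNP}$-complete and \CI{\mathcal{S}} lies in $\mathsf{P}$.
\end{itemize}
Hence, if $\mathsf{P}\ne\mathsf{NP}$, both tractability and $\mathsf{coNP}$-completeness of identity checking are undecidable properties of finite aperiodic monoids.
\end{theorem}

\begin{proof}
Let $m_0\le\infty$ be the running time of $H$ on the empty input. Put
\[
f(m):=\begin{cases}1&\text{if } m<m_0,\\ \infty&\text{otherwise,}\end{cases}\qquad\qquad f'(m):=2^{\min(m,m_0)}.
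\]
Both functions are admissible, uniformly in $H$, because they are computed by simulating $m$ steps of $H$. Let $\mathcal{M}:=\mathcal{M}_f$ and $\mathcal{S}:=\mathcal{S}_{f'}$.

If $m_0<\infty$, then $p_f(k)=\infty$ for all large $k$, so \CI{\mathcal{M}} is in $\mathsf{P}$ by Theorem~\ref{thm:main}(c). Also $f'$ is bounded, so \CI{\mathcal{S}} is $\mathsf{coNP}$-complete by Theorem~\ref{thm:main}(a).

If $m_0=\infty$, then $f$ is bounded, so \CI{\mathcal{M}} is $\mathsf{coNP}$-complete. Also $f'(\lambda(k))>k$, so $p_{f'}(k)=2^k$ and \CI{\mathcal{S}} is in $\mathsf{P}$ by Theorem~\ref{thm:main}(b).\qed
\end{proof}

Since the set of non-halting machines is not recursively enumerable, neither property can even be characterized by the existence of a finite, checkable certificate.

\begin{corollary}
If $\mathsf{P}\ne\mathsf{NP}$, then neither the class of finite semigroups with identity checking in $\mathsf{P}$ nor the class of those with $\mathsf{coNP}$-complete identity checking is recursively enumerable. The same holds for their complements.\qed
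\end{corollary}

The next proof adapts the padding proof of the theorem of \citet{La75}, which is due to Impagliazzo; see \citep{DF03}. Reducibility now means polynomial time Turing reducibility.

\begin{theorem}
\label{thm:ladner}
Suppose that $\mathsf{P}\ne\mathsf{NP}$. There are finite aperiodic semigroups $\mathcal{S}^{(\alpha)}$, indexed by the rational numbers $\alpha\in[0,1]$, such that:
\begin{itemize}
\item[\emph{(a)}] none of the problems \CI{\mathcal{S}^{(\alpha)}} lies in $\mathsf{P}$;
\item[\emph{(b)}] if $\alpha<\beta$, then \CI{\mathcal{S}^{(\beta)}} reduces to \CI{\mathcal{S}^{(\alpha)}}, but not conversely.
\end{itemize}
In particular, for each $\beta>0$, the problem \CI{\mathcal{S}^{(\beta)}} is neither in $\mathsf{P}$ nor $\mathsf{coNP}$-complete.
\end{theorem}

\begin{proof}
Enumerate the deterministic Turing machines as $H_1,H_2,\dots$. Consider a machine that works in stages $e=1,2,\dots$. At stage $e$, for each $i\le e$, it searches for and writes down a 3-CNF formula, of some size $s\ge2$, whose satisfiability $H_i$ does not decide correctly within $s^{e^2}$ steps. Every stage ends because $\mathsf{P}\ne\mathsf{NP}$. Let $g(m)$ be the number of the stage in progress after $m$ steps. Then $g$ is admissible and unbounded, and $g(m)\le m+1$.

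Put $f_\alpha:=\lceil g^\alpha\rceil$ and $\mathcal{S}^{(\alpha)}:=\mathcal{S}_{f_\alpha}$. By Theorem~\ref{thm:main}, it suffices to prove (a) and (b) for the problems \UN{f_\alpha}. If $\alpha<\beta$, every instance of \UN{f_\beta} is an instance of \UN{f_\alpha}, which gives the reduction in (b).

For (a), it is now enough to consider $f_1=g$. Suppose that \UN{g} is in $\mathsf{P}$. A formula of size $s$ has $k\le s$ variables, and $p_g(k)\le(s+1)^{g(s)}$. By padding, some machine $H_i$ therefore decides satisfiability of every formula of size $s\ge2$ within $s^{Cg(s)}$ steps, where $C$ is a constant. Take $e\ge\max(i,C)$ and the formula found for $H_i$ at stage $e$. It is written down before this stage ends, so its size $s$ satisfies $g(s)\le e$. But then $H_i$ handles it correctly within $s^{e^2}$ steps, a contradiction.

Finally, let $\alpha<\beta$ and suppose that \UN{f_\alpha} reduces to \UN{f_\beta} in time $s^C$ on inputs of size $s\ge2$. Queries that are not instances can be answered directly. Any other query has some number $k$ of variables with $p_{f_\beta}(k)\le s^C$. Delete its repeated clauses and shorten its padding to $p_{f_\alpha}(k)$. This gives an equivalent instance of \UN{f_\alpha} of size $(k+1)^{O(f_\alpha(\lambda(k)))}$. For large $k$, the number $j:=f_\beta(\lambda(k))$ is at most $\sqrt k$, so
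\[
s^C\ge\binom kj\ge\Bigl(\frac kj\Bigr)^j\ge k^{j/2}.
\]
Since $f_\alpha(m)/f_\beta(m)\to0$, the new instance has size at most $\sqrt s$ once $k$ exceeds some constant. For smaller $k$ its size is bounded. Thus, for large $s$, all queries can be answered by recursive calls on instances of size at most $\sqrt s$. The resulting algorithm has running time $F(s)\le s^{C'}F(\sqrt s)$ for a constant $C'$, whence $F(s)=O(s^{2C'})$. This contradicts (a).\qed
\end{proof}

A stronger hypothesis yields examples with matching upper and lower bounds. Recall that ETH \citep{IP01} asserts that, for some $\epsilon>0$, satisfiability of 3-CNF formulas in $k$ variables cannot be decided in time $O(2^{\epsilon k})$.

\begin{theorem}
\label{thm:eth}
For every rational $\gamma>1$, there are a finite aperiodic semigroup $\mathcal{S}$ and a finite aperiodic monoid $\mathcal{M}$ in which identities of size $N$ can be checked in time $2^{O(\log^\gamma N)}$ and $2^{O(\log^{\gamma+1}N)}$, respectively. Under ETH, neither problem can be solved in time $2^{o(\log^\gamma N)}$, and neither is $\mathsf{coNP}$-complete.
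\end{theorem}

\begin{proof}
Let $f(0):=1$ and $f(m):=\max_{1\le i\le m}\lceil2^{\lfloor i/\gamma\rfloor}/i\rceil$ for $m\ge1$. This function is admissible, and $f(\lambda(k))=\Theta(k^{1/\gamma}/\log k)$. Hence $\log p_f(k)=\Theta(k^{1/\gamma})$, so that $p_f(k)\le N^{O(1)}$ implies $k=O(\log^\gamma N)$. Parts (b) and (c) of Theorem~\ref{thm:main} give the upper bounds for $\mathcal{S}:=\mathcal{S}_f$ and $\mathcal{M}:=\mathcal{M}_f$.

By part (a), a formula in $k$ variables without repeated clauses can be turned, in time $2^{O(k^{1/\gamma})}$, into an identity that holds exactly when the formula is unsatisfiable. Checking identities in time $2^{o(\log^\gamma N)}$ would thus decide satisfiability in time $2^{o(k)}$. If either problem were $\mathsf{coNP}$-complete, satisfiability would be decidable in quasipolynomial time. Both conclusions contradict ETH.\qed
\end{proof}

\begin{remark}
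For monoids, we have proved undecidability under the assumption $\mathsf{P}\ne\mathsf{NP}$, but the existence of intermediate problems only under ETH. The loss occurs in Step~3 of the proof of Theorem~\ref{thm:main}, where erasing variables creates extra choices. We do not know whether $\mathsf{P}\ne\mathsf{NP}$ suffices there. Our semigroups are also very large and have only trivial subgroups, so the results leave open the classification problem for finite groups.
\end{remark}

\end{document}
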